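\documentclass[a4paper,UKenglish,cleveref,autoref,thm-restate]{lipics-v2021}
\hideLIPIcs
\nolinenumbers
\usepackage{booktabs}

\newcommand{\PA}{\textsc{Pattern Avoidance}}
\newcommand{\NP}{\textsf{\textup{NP}}}
\newcommand{\XP}{\textsf{\textup{XP}}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\op}{\mathrm{open}}
\newcommand{\cl}{\mathrm{close}}

\title{Characterizing Treewidth by Finitely Many Forbidden Ordered Patterns}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Mathematics of computing~Graph theory}
\keywords{forbidden patterns, vertex orders, treewidth, NP-completeness}

\begin{document}
\maketitle

\begin{abstract}
Many graph classes consist of exactly those graphs that admit a linear vertex order avoiding finitely many ordered patterns. Examples include forests, outerplanar graphs, and the graphs of bounded bandwidth, pathwidth or queue number. We study what such patterns can express about tree-like graphs and obtain two results.
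\begin{itemize}
\item As our main result, we prove that for every $k$ there is a finite set $\FF_k$ of patterns such that a graph has treewidth at most $k$ if and only if it has a vertex order avoiding $\FF_k$. A single linear order, inspected a bounded number of vertices at a time, thus certifies treewidth exactly.
\item We give a fixed pattern on six vertices for which \PA\ is \NP-complete on trees of pathwidth at most two. This answers a question of Depian, Fink, Firbas, Ganian, N\"ollenburg and Sieper.
\end{itemize}
\end{abstract}

\section{Introduction}

A graph is a forest if and only if its vertices can be ordered so that no vertex has two earlier neighbors. It is outerplanar if and only if they can be ordered so that no two edges cross~\cite{BK79}. Both statements replace an infinite list of forbidden subgraphs by a finite list of forbidden \emph{patterns} in a vertex order. The systematic study of such descriptions goes back to Skrien~\cite{Skr82} and Damaschke~\cite{Dam90}. Patterns on three vertices are fully understood and already define bipartite, chordal, interval and comparability graphs~\cite{FH21,HMR14}. Larger patterns define circular-arc graphs, which answered a question of Damaschke~\cite{GHH23}, and several width parameters; see \Cref{tab:widths}.

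Recent work has concentrated on the complexity of finding a pattern-avoiding order. Kun and Ne\v{s}et\v{r}il~\cite{KN26} proved that every problem in \NP\ is polynomially equivalent to this task for some finite set of patterns. Depian, Fink, Firbas, Ganian, N\"ollenburg and Sieper~\cite{DFF26} began the parameterized study of the single-pattern problem, called \PA, and designed recognition algorithms that apply to all classes defined by a pattern. These results do not tell us \emph{which} classes have a description by patterns. That is among the basic questions of the area; see the account by Guzm\'an-Pro~\cite{Guz24}.

In this paper, we answer it for treewidth. The known entries of \Cref{tab:widths} measure the quality of a linear layout, and their patterns can be read off from the definitions. Treewidth also has a definition through vertex orders, namely elimination orders. However, the width of an elimination order depends on fill edges, and a fill edge may be caused by an arbitrarily long path. One obtains a local certificate by also guessing the fill edges, or by replacing the linear order with a rooted tree as in the tree-layouts of Paul and Protopapas~\cite{PP24}. Our main result is that no such extra structure is needed.

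\begin{restatable}{theorem}{thmmain}\label{thm:main}
For every integer $k\geq 1$ there is a finite set $\FF_k$ of patterns, none of which has forbidden edges, such that a graph has treewidth at most $k$ if and only if it has a vertex order that avoids every pattern in $\FF_k$.
\end{restatable}

To our knowledge, only the case $k=1$ was known. The case $k=2$ gives a pattern characterization of the $K_4$-minor-free graphs. The order that we assign to a graph of treewidth at most $k$ is explicit and simple. The size of the patterns comes from a compactness argument, and we give no numerical bound on it.

\begin{table}[t]
\caption{Width parameters whose value at most $k$ is characterized by finitely many patterns.}
\label{tab:widths}
\centering
\begin{tabular}{lll}
\toprule
Parameter & Forbidden configuration & Source\\
\midrule
Bandwidth & an edge spanning $k$ vertices & definition\\
Queue number & $k+1$ pairwise nested edges & \cite{HR92}\\
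Pathwidth & $k+1$ vertices, each with a neighbor after all of them & \cite{Kin92}\\
Treewidth & a member of $\FF_k$ & \Cref{thm:main}\\
\bottomrule
\end{tabular}
\end{table}

Our second result concerns tree-like inputs. Avoiding a fixed pattern is expressible in Strict \NP, for which Depian, Ganian, Greilhuber, Gr\"undel and Wietheger~\cite{DGG26} gave a uniform algorithm on graphs of bounded treedepth. On forests, Depian et al.~\cite{DFF26} solved \PA\ in polynomial time for every fixed pattern outside one family, the \emph{mixed} patterns. The first open question in their paper is whether the problem is in \XP\ on forests when parameterized by the number of pattern vertices. We show that it is not, unless $\textsf{P}=\NP$.

\begin{restatable}{theorem}{thmtrees}\label{thm:trees}
There is a pattern $P^*$ with six vertices and one forced edge such that deciding whether a graph has a vertex order avoiding $P^*$ is \NP-complete on trees of pathwidth at most two.
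\end{restatable}

\subparagraph*{Organization of the Paper.}
\Cref{sec:prelim} fixes notation and \Cref{sec:trees} proves \Cref{thm:trees}. The rest of the paper is independent of that proof. We outline the ideas behind \Cref{thm:main} in \Cref{sec:overview} and give the details in \Cref{sec:frames,sec:sound,sec:twin}. Open questions follow in \Cref{sec:conclusion}.

\section{Preliminaries}\label{sec:prelim}

Graphs are simple and undirected, and they are finite except in \Cref{sec:twin}. We picture a linear order $\prec$ as running from left to right. An \emph{interval} is a set that contains every vertex lying between two of its members. An edge \emph{spans} the vertices strictly between its endpoints.

\subparagraph*{Patterns.}
We use the terminology of~\cite{DFF26}. A \emph{pattern} $P$ is a linearly ordered finite set together with two disjoint sets of pairs, the \emph{forced} and the \emph{forbidden} edges. An ordered graph $(G,\prec)$ \emph{contains} $P$ if some order-preserving injection of $P$ into $V(G)$ sends forced edges to edges and forbidden edges to non-edges. Otherwise $\prec$ \emph{avoids} $P$. We regard an ordered graph as a pattern by declaring its edges forced and forbidding nothing. In \PA\ we are given $G$ and $P$ and ask whether some order of $V(G)$ avoids $P$.

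\subparagraph*{Rooted Trees.}
Every node of a rooted tree $T$ counts as its own ancestor and descendant, and $T_z$ is the set of descendants of $z$. A node set $D$ that is connected in $T$ has a highest node $r(D)$, its \emph{root}. A depth-first search gives each node $z$ two times $\op(z)<\cl(z)$, with all times distinct. We put $I(z)=[\op(z),\cl(z)]$. The three conditions $y\in T_z$, $\op(y)\in I(z)$ and $\cl(y)\in I(z)$ are equivalent.

\subparagraph*{Treewidth and Brambles.}
For $k\geq1$, a nonempty graph has treewidth at most $k$ if and only if it is a spanning subgraph of a connected chordal graph with clique number at most $k+1$. A \emph{bramble} is a family of nonempty connected vertex sets, any two of which intersect or are joined by an edge. Seymour and Thomas~\cite{ST93} proved that a graph has treewidth greater than $k$ if and only if it has a bramble such that no set of at most $k+1$ vertices meets all its members.

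\begin{lemma}\label{lem:bramble}
For every $k$ there is a number $\beta(k)$ such that every graph of treewidth greater than $k$ has a bramble with at most $\beta(k)$ members that cannot all be met by $k+1$ vertices.
\end{lemma}
\begin{proof}
There are finitely many minor-minimal graphs of treewidth greater than $k$~\cite{RS04}. Fix a bramble as above in each of them. Given a minor model of one of these graphs, replace each vertex in each member of its bramble by its branch set. The result is a bramble, and a set meeting all its members would yield a set of at most the same size meeting all original members.
\end{proof}

\section{A Complexity-Theoretic Lower Bound on Trees}\label{sec:trees}

Depian et al.~\cite{DFF26} showed, by a reduction from \textsc{Bin Packing}, that testing a forest for bandwidth two is \NP-hard when the first and last vertex are prescribed. We reuse their spine and item paths. The new ingredient is a pattern that itself pins the two ends of the spine.

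Let $P^*$ have the vertices $x\prec u\prec m_1\prec m_2\prec v\prec y$, the forced edge $uv$, and the forbidden edges $xm_1$, $xm_2$, $ym_1$, $ym_2$. This pattern is invariant under reversing the order.

An instance of \textsc{Bin Packing} consists of positive integer sizes $s_1,\dots,s_r$ and $K\leq r$ bins of capacity $c$. The problem is \NP-hard when all numbers are given in unary~\cite{GJ79}. Put $\mu=r+3$ and $\Lambda=\mu c+2$, and build a tree $G$ as follows.
\begin{itemize}
\item The \emph{spine} is a path with $K\Lambda$ edges. The \emph{junctions} $p_0,\dots,p_K$ cut it into $K$ \emph{segments} of $\Lambda$ edges each. We attach three leaves to each of $p_0$ and $p_K$, and two leaves to every other junction.
\item There are two \emph{hubs} $h$ and $h'$, each with seven leaves. A new vertex $w$ is adjacent to $h$ and $p_0$, and a new vertex $w'$ is adjacent to $h'$ and $p_K$.
\item For each item $i$ there is a path on $\mu s_i$ vertices whose first vertex is adjacent to $h$.
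\end{itemize}
Removing the path from $h$ to $h'$ leaves a disjoint union of paths, so the tree $G$ has pathwidth at most two.

\begin{lemma}\label{lem:reduction}
The items can be packed if and only if $G$ has an order avoiding $P^*$.
\end{lemma}
\begin{proof}
$(\Rightarrow):$ List the spine from $p_0$ to $p_K$. Put one leaf of each junction immediately before it and one immediately after it. In each segment, $\Lambda-2=\mu c$ consecutive edges still span nothing. Insert the paths of the items in the corresponding bin one after another, placing one vertex below each such edge. So far, every edge spans at most one vertex.

Now prepend, in this order, $h$, the third leaf $f$ of $p_0$, the seven leaves of $h$, and $w$. Append the mirror image at the other end. An edge at a hub cannot play the role of $uv$, since the hubs are first and last. The only other edges spanning two vertices are $fp_0$ and its mirror image. If $fp_0$ plays the role of $uv$, then $h$ plays the role of $x$. But $fp_0$ spans only one non-neighbor of $h$. The mirror image is excluded in the same way.

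$(\Leftarrow):$ Let $\prec$ avoid $P^*$, and suppose that a hub is neither first nor last. Four of its leaves lie on one side of it, and together with the hub and any vertex on its other side they form $P^*$. So by symmetry we may assume that $h$ is first and $h'$ is last. Call a vertex \emph{plain} if it is neither a hub nor adjacent to one. Using the hubs as $x$ and $y$, we obtain:
\begin{equation}\label{eq:plain}
\text{An edge that is not incident to a hub spans at most one plain vertex.}
\end{equation}
Each junction has four plain neighbors. By~\eqref{eq:plain}, these are the two nearest plain vertices on its left and the two nearest on its right. Let $Q_i$ be the path of item $i$ without its first vertex. All vertices of $Q_i$ are plain, so by~\eqref{eq:plain} no edge of $Q_i$ spans a junction.

Suppose that a vertex $x\in Q_i$ precedes $p_0$. Three of the five neighbors of $p_0$ lie on the same side of it, and the edge $e$ from $p_0$ to the farthest of these spans the other two. The vertex $x$ precedes the two plain neighbors to the left of $p_0$, so by~\eqref{eq:plain} it precedes both endpoints of $e$. Neither $x$ nor $h'$ is adjacent to a neighbor of $p_0$. Hence $P^*$ occurs, a contradiction. Symmetrically, no vertex of $Q_i$ follows $p_K$.

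Thus $Q_i$ lies entirely between $p_{j-1}$ and $p_j$ for some $j$, and we put item $i$ into bin $j$. Every vertex of $Q_i$ is spanned by one of the $\Lambda$ edges of the $j$-th segment. By~\eqref{eq:plain}, the items in bin $j$ satisfy $\sum(\mu s_i-1)\leq\mu c+2$. Therefore $\sum s_i\leq c+(r+2)/\mu<c+1$.
\end{proof}

For a fixed pattern, an order can be checked in polynomial time. Hence \Cref{lem:reduction} yields the theorem.

\thmtrees*

\section{Technical Overview of the Characterization}\label{sec:overview}

It is instructive to see why elimination orders cannot be checked locally. Take $K_4$ on $s\prec t\prec a\prec b$ and replace the edge $bt$ by a long path $b,v_1,\dots,v_n,t$ with $b\prec v_1\prec\dots\prec v_n$. This graph has treewidth three. Yet after deleting any $v_i$, eliminating the vertices from right to left has width two. The path starts in one branch of a tree decomposition and ends in another, and no small set of vertices sees the change. We need orders in which a connected set cannot change branches unnoticed.

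\subparagraph*{The Order.}
We start from the layering of chordal graphs used by Dujmovi\'c, Morin and Wood~\cite{DMW05} for track layouts; see also~\cite{KP08}. It splits an elimination tree into a tree of \emph{pieces} with smaller clique number, and can be iterated $k$ times. We make every piece an interval of the order. Its position is given by the opening or closing time of its root, in the spirit of the classical encoding of ancestry by preorder and postorder~\cite{Die82}. Which time we use, and in which direction, depends on the depth of the piece modulo three. As a result, a path that descends through many pieces advances at three separate places in the order, moving right, left and right, respectively. For an ascending path, all three directions are reversed. The set $\FF_k$ consists of all small ordered graphs that never occur in such an order.

\subparagraph*{Ladders.}
Suppose that an ordered graph avoids $\FF_k$. Then each small vertex set can be explained by some elimination tree, but different sets may have unrelated explanations. We therefore want one small set that records the connectivity of all members of a bramble. Paths may oscillate and are hard to summarize, so we replace them by \emph{ladders}. These are sequences that follow edges, may also slide backwards within prescribed intervals, and otherwise move forwards. From each ladder we keep boundedly many short windows.

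\subparagraph*{Comparing Two Windows.}
If a connected set appears to leave a subtree $T_z$ without using an edge, then we find two windows that look alike, one inside $T_z$ and one outside. The core of the proof shows that both windows must ascend along the same line of the tree, with $z$ between them. So the set can only have skipped upwards, and it cannot have skipped a vertex that we recorded earlier. This is enough to run the usual argument that some bag meets every member of a bramble.

\section{Ordering a Graph of Bounded Treewidth}\label{sec:frames}

For the rest of the paper, fix $k\geq1$.

\begin{definition}\label{def:frame}
A \emph{frame} consists of a graph $H$, a rooted tree $T$ on the same vertex set $V$, a depth-first search of $T$, and partitions $\PP_0,\dots,\PP_k$ of $V$ with the following properties.
\begin{description}
\item[(F1)] Every edge of $H$ joins a node to one of its proper ancestors. For every node $z$, the set $\partial z$ of vertices outside $T_z$ with a neighbor in $T_z$ has size at most $k$.
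\item[(F2)] We have $\PP_0=\{V\}$, each $\PP_j$ refines $\PP_{j-1}$, and $\PP_k$ consists of singletons. Every member of $\PP_j$ is connected in $T$. We call it a \emph{part} of \emph{level} $j$.
\item[(F3)] For $C\in\PP_{j-1}$, call the members of $\PP_j$ inside $C$ the \emph{pieces} of $C$. Contracting them turns $T[C]$ into a rooted tree. If $D$ is a non-root piece of $C$, then $\partial r(D)\cap C$ is contained in the parent piece of $D$.
\end{description}
\end{definition}

A part always comes with its level. Note that $\partial z$ consists of proper ancestors of $z$.

\begin{lemma}\label{lem:frame}
Every nonempty graph of treewidth at most $k$ is a spanning subgraph of the graph $H$ of some frame.
\end{lemma}
\begin{proof}
Let $H$ be a connected chordal supergraph on the same vertices with clique number at most $k+1$. By reversing a perfect elimination order, list its vertices so that the earlier neighbors of each vertex but the first form a nonempty clique. Define $T$ by making the latest of these neighbors the parent. Every other earlier neighbor of a vertex is an earlier neighbor of its parent. By induction, an earlier neighbor $x$ of $y$ is an ancestor of $y$ and is adjacent to all other nodes of the tree path from $x$ to $y$. Hence $\partial z$ is the clique of earlier neighbors of $z$, and (F1) holds.

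We split a part $C$ into pieces from the top down. The first piece is $\{r(C)\}$. Whenever $D$ is a piece and $z\in C\setminus D$ has its parent in $D$, we create the piece
\[
D_z=\{y\in T_z\cap C : y\text{ has a neighbor in }D\}.
\]
By the previous paragraph, $D_z$ is connected in $T$ and has root $z$.

We check $\partial z\cap C\subseteq D$ by induction. A vertex $x\in(\partial z\cap C)\setminus D$ would belong to $\partial r(D)\cap C$, and hence to the parent piece of $D$. As $x$ is adjacent to $z$, this would have put $z$ into $D$. So (F3) holds.

Let $Q\subseteq D_z$ be a clique with lowest vertex $y$, and let $x\in D$ be a neighbor of $y$. Then $x$ and the vertices of $Q\setminus\{y\}$ are earlier neighbors of $y$, so $Q\cup\{x\}$ is a clique in $C$. Thus every piece is a singleton or has smaller clique number than $C$. After $k$ rounds no part contains an edge. Since the edges of $T$ belong to $H$, all parts are then singletons.
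\end{proof}

\subparagraph*{The Order of a Frame.}
The \emph{residue} of a piece $D$ of $C$ is its depth in the tree of pieces of $C$, taken modulo~$3$. Its \emph{key} is
\[
\kappa(D)=\begin{cases}\op(r(D))&\text{if $D$ has residue $0$,}\\ \cl(r(D))&\text{if $D$ has residue $1$ or $2$.}\end{cases}
\]
To order $C$, we first list the pieces of residues $0$ and $1$ together by increasing key. They form the \emph{front} of $C$. We then list the pieces of residue $2$ by decreasing key, and they form the \emph{back} of $C$. Each piece is ordered recursively. Starting from $C=V$, this defines a linear order $\prec$ in which every part, every front and every back is an interval.

\begin{lemma}\label{lem:order}
The following hold in every frame.
\begin{description}
\item[(a)] Let $w$ lie in a piece $D$, and let $y\notin D\setminus\{r(D)\}$ be a node. Then $w\in T_y$ if and only if $\kappa(D)\in I(y)$.
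\item[(b)] Every set $T_z$ is a union of at most $2k+1$ intervals of $\prec$.
\item[(c)] If $u\prec w\prec v$ lie in pieces $D_u,D_w,D_v$ of one part, then $\kappa(D_w)\geq\min\{\kappa(D_u),\kappa(D_v)\}$.
\end{description}
\end{lemma}
\begin{proof}
(a) The condition $\kappa(D)\in I(y)$ says that $r(D)\in T_y$, which implies $w\in T_y$. If $w\in T_y$ and $r(D)\notin T_y$, then $y$ lies on the tree path from $r(D)$ to $w$ and differs from $r(D)$. This was excluded.

(b) For each of the $k$ parts of level less than $k$ that contain $z$, take its pieces with key in $I(z)$. They lie in $T_z$ and form at most one interval in the front and one in the back. Every $w\in T_z\setminus\{z\}$ is covered: apply (a) to its piece in the part of highest level that contains both $w$ and $z$.

(c) If $w$ is in the front, then $\kappa(D_w)\geq\kappa(D_u)$. Otherwise $\kappa(D_w)\geq\kappa(D_v)$.
\end{proof}

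\section{From Pattern Avoidance to Bounded Treewidth}\label{sec:sound}

We derive \Cref{thm:main} from the following local-to-global statement.

\begin{lemma}\label{lem:local}
There is a number $N=N(k)$ with the following property. Let $(G,\prec)$ be an ordered graph in which every induced ordered subgraph on at most $N$ vertices is contained in the ordered graph of some frame. Then $G$ has treewidth at most $k$.
\end{lemma}

\subsection{Ladders}

A \emph{zoning} of an ordered graph is a partition of its vertices into intervals, called \emph{zones}, each of which \emph{points} left or right. For $u,v$ in one zone, $u$ is \emph{behind} $v$ if the zone points right and $u\prec v$, or if it points left and $v\prec u$. A \emph{slide} is a step from a vertex to a vertex behind it.

\begin{definition}
A \emph{ladder} is a sequence $w_0,w_1,\dots$ of distinct vertices such that
\begin{description}
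\item[(L1)] every step from $w_i$ to $w_{i+1}$ is an edge or a slide, and
\item[(L2)] if $w_i$ and $w_j$ lie in the same zone and $j\geq i+2$, then $w_i$ is behind $w_j$.
\end{description}
Its \emph{zone word} is the sequence of the zones of its vertices.
\end{definition}

If $B$ is a connected set and $u,v\in B$, then a shortest sequence of edges and slides from $u$ to $v$ within $B$ is a ladder. Indeed, a violation of (L2) would allow a shortcut by one slide. The next lemma is the core of our argument, and we prove it in \Cref{sec:twin}.

\begin{lemma}\label{lem:twin}
For every $s$ there is a positive integer $\ell=\ell(k,s)$ with the following property. Consider a frame, a zoning of its order with at most $s$ zones, and a node $z$. Let $L$ and $L'$ be ladders on $\ell$ vertices with the same zone word, such that $L\subseteq T_z$ and $L'\cap T_z=\emptyset$. Suppose that in each zone, all vertices of $L$ are behind all vertices of $L'$. Then $L'$ contains a proper ancestor of $z$, and $\{z\}$ is not a zone.
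\end{lemma}

\subsection{Proof of Lemma~\ref{lem:local}}

Let $(G,\prec)$ have treewidth greater than $k$, and let $\BB$ be a bramble given by \Cref{lem:bramble}. We construct a vertex set whose size is bounded in terms of $k$ alone and whose induced ordered subgraph is contained in no frame. That bound is $N$.

\subparagraph*{Selecting the Vertices.}
For all $B,B'\in\BB$, including $B=B'$, choose a common vertex or the two endpoints of an edge joining them. Let $W_0$ be the set of chosen vertices.

Given $W_i$, take as zones the singletons of $W_i$ and the maximal intervals disjoint from $W_i$. Put $s=2|W_i|+1$ and $\ell=\ell(k,s)$. For every choice of directions for these zones, every $B\in\BB$ and all $u,v\in B\cap W_i$, fix a ladder $u=w_0,\dots,w_n=v$ within $B$. Its \emph{windows} are the ladders $X_a=(w_a,\dots,w_{a+\ell-1})$ for $0\leq a\leq n-\ell+1$. We \emph{sample} it as follows, starting with $a=0$.
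\begin{enumerate}
\item If $a>n-\ell+1$, keep all $w_j$ with $a\leq j\leq n$ and stop.
\item Otherwise, let $X_{a'}$ be the last window with the same zone word as $X_a$. Keep $X_a$ and $X_{a'}$, set $a=a'+\ell$, and return to Step~1.
\end{enumerate}
No zone word is treated twice, so we keep at most $(2s^\ell+1)\ell$ vertices of the ladder. Let $W_{i+1}$ consist of $W_i$ and all kept vertices of all these ladders. Put $q=4k+3$. Then $|W_{2q}|$ is bounded in terms of $k$.

Suppose for a contradiction that $G[W_{2q}]$ is contained in the ordered graph of a frame, and identify $W_{2q}$ with its image there.

\begin{claim}\label{cl:exit}
Let $i\leq q$, let $z$ be a node of the frame, and let $B\in\BB$. Suppose that $B\cap W_i$ contains vertices $u\in T_z$ and $v\notin T_z$. Then $B\cap W_{i+q}$ contains a proper ancestor of $z$. If $z\in W_i$, then it contains a vertex of $\partial z$.
\end{claim}
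\begin{claimproof}
Count how often membership in $T_z$ changes as we read $W_h$ from left to right. This number does not decrease with $h$, and by \Cref{lem:order}(b) it is at most $4k+2$. So it is the same for $W_h$ and $W_{h+1}$, for some $h$ with $i\leq h<i+q$. Within each zone defined by $W_h$, membership then changes at most once along $W_{h+1}$. We can therefore direct the zones so that, among the vertices of $W_{h+1}$ in each zone, those in $T_z$ are behind the others.

If an edge of $G[B\cap W_{h+1}]$ leaves $T_z$, then its outer endpoint lies in $\partial z$, and both assertions hold. Assume there is no such edge, and consider the ladder from $u$ to $v$ that we fixed for $B$ and these directions. A step between two of its kept vertices cannot leave $T_z$, whether it is an edge or a slide.

Follow the sampling procedure, starting from $w_0\in T_z$. If $w_a\in T_z$, then $X_a\subseteq T_z$. If in addition $X_{a'}$ meets $T_z$, then its last vertex lies in $T_z$, and so does $w_{a'+\ell}$ if it exists. This cannot happen in every round, since $w_n\notin T_z$. Hence in some round $X_a\subseteq T_z$ and $X_{a'}\cap T_z=\emptyset$.

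The zoning extends to the frame, again by taking the singletons of $W_h$ and the maximal intervals disjoint from $W_h$. Both windows are ladders there, and \Cref{lem:twin} applies to them. So $X_{a'}\subseteq B\cap W_{h+1}$ contains a proper ancestor of $z$. Moreover $z\notin W_h$, so the second assertion is vacuous in this case.
\end{claimproof}

\subparagraph*{Meeting the Bramble.}
For each $B\in\BB$ there is a vertex $x_B\in B\cap W_q$ with $B\cap W_0\subseteq T_{x_B}$. To see this, let $\tau$ be the lowest common ancestor of $B\cap W_0$. If $\tau\in B\cap W_0$, take $x_B=\tau$. Otherwise $\tau$ has a child whose subtree contains some but not all of $B\cap W_0$. Applying \Cref{cl:exit} to this child with $i=0$ gives an ancestor of $\tau$ in $B\cap W_q$.

By the choice of $W_0$ and by (F1), any two of the vertices $x_B$ have a common descendant. So they lie on one root-to-leaf path. Let $z=x_{B_0}$ be the lowest of them, and consider any $B\in\BB$. Some $u\in B\cap W_0$ is equal or adjacent to a vertex of $B_0\cap W_0\subseteq T_z$, so $u\in T_z\cup\partial z$. If $u\in\partial z$ or $x_B=z$, then $B$ meets $\{z\}\cup\partial z$. Otherwise $u\in T_z$ and $x_B\notin T_z$, and \Cref{cl:exit} with $i=q$ shows that $B\cap W_{2q}$ meets $\partial z$.

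Thus the at most $k+1$ vertices of $(\{z\}\cup\partial z)\cap W_{2q}$ meet every member of $\BB$. This contradicts the choice of $\BB$ and proves \Cref{lem:local}.

\thmmain*
\begin{proof}
Let $\FF_k$ consist of the ordered graphs on at most $N(k)$ vertices, up to isomorphism, that are not contained in the ordered graph of any frame. If $G$ has treewidth at most $k$, then the order of the frame from \Cref{lem:frame} avoids $\FF_k$. Conversely, if an order of $G$ avoids $\FF_k$, then it satisfies the hypothesis of \Cref{lem:local}.
\end{proof}

\section{Proof of Lemma~\ref{lem:twin}}\label{sec:twin}

\subsection{Passing to Infinite Ladders}

Fix $s$ and suppose that there is a counterexample for every $\ell$. View each counterexample as a first-order structure on its vertex set. It has relations for the edges, ancestry, $\prec$, the partitions, the residues at each level, the comparisons between opening and closing times, the zones, and being behind. It has constants for $z$ and for the $i$-th vertices of the two ladders, for all $i\geq0$; those with $i\geq\ell$ are interpreted arbitrarily.

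Take an ultraproduct of these structures over a nonprincipal ultrafilter. By \L o\'s's theorem~\cite{CK90}, a first-order sentence holds in it if and only if the set of those $\ell$ for which it holds belongs to the ultrafilter. In particular, every first-order property of frames remains true. We use (F1)--(F3), \Cref{lem:order}, the definition of $\prec$, the relation between times and ancestry, and the following facts.
\begin{itemize}
\item The ancestors of a node form a chain. Every part has a root and contains all nodes between its root and any of its members.
\item Every non-root piece has a parent piece, whose residue is smaller by one modulo $3$.
\item If $E$ is a part, then every vertex of $T_{r(E)}\setminus E$ lies in $T_y$ for a unique $y\notin E$ whose parent is in $E$.
\item For a part $C$ of level less than $k$ and a finite nonempty $X\subseteq T_{r(C)}$, there is a lowest piece $D$ of $C$ with $X\subseteq T_{r(D)}$.
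\end{itemize}

The constants give two infinite ladders $L$ and $L'$, indexed by the natural numbers, that satisfy all hypotheses of \Cref{lem:twin} other than the one on their length. We will show that some vertex of $L'$ is a proper ancestor of $z$ and that $\{z\}$ is not a zone. Once the index of that vertex is fixed, this is a single first-order sentence. It then holds in counterexamples with arbitrarily large $\ell$, which is the desired contradiction.

For the rest of the section we work in the ultraproduct. \emph{Almost all} means all but finitely many.

\subsection{The Shape of an Infinite Ladder}

\begin{lemma}\label{lem:shape}
After removing a finite initial segment, an infinite ladder $L$ visits each of its zones infinitely often, and there are a part $C$ and pieces $D_0,D_1,\dots$ of $C$, with roots $r_0,r_1,\dots$, such that the following hold.
\begin{description}
\item[(S1)] The part $C$ contains infinitely many vertices of $L$. Every part with this property contains $C$ and has level at most that of $C$.
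\item[(S2)] Every $D_t$ contains a vertex of $L$, and every $r_t$ has a proper ancestor in $L$.
\item[(S3)] The ladder is ascending or descending. It is \emph{ascending} if each $D_{t+1}$ is the parent of $D_t$ and every vertex of $L$ lies in some $T_{r_t}$. It is \emph{descending} if each $D_{t+1}$ is a child of $D_t$ and every $T_{r_t}$ contains almost all of $L$.
\end{description}
\end{lemma}
\begin{proof}
Write $L=(w_0,w_1,\dots)$. We remove initial segments finitely many times, first so that every zone that occurs does so infinitely often. Let $Z$ be such a zone. By (L2), an interval that contains infinitely many vertices of $L\cap Z$ contains almost all of them.

We claim that a subtree $T_y$ containing infinitely many vertices of $L$ contains almost all of them. By \Cref{lem:order}(b), membership in $T_y$ is eventually constant on each $L\cap Z$. So only finitely many slides enter or leave $T_y$. An edge that enters or leaves $T_y$ uses a vertex of the finite set $\partial y$, and the vertices of $L$ are distinct. Hence membership in $T_y$ is eventually constant along $L$, as claimed.

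\proofsubparagraph*{The part $C$.}
Choose $C$ of highest level among the parts with infinitely many vertices of $L$. Its level is less than $k$. Let $A$ be any such part, and let $A'\supseteq C$ be the part of the same level as $A$. Both $T_{r(A)}$ and $T_{r(A')}$ contain almost all of $L$, so the two roots are comparable. If they were distinct, the subtree of the lower root would be disjoint from the other part, which is impossible. So $A=A'$, and (S1) holds. We may assume that $L\subseteq T_{r(C)}$.

\proofsubparagraph*{Keys and slides.}
For a zone $Z$ of $L$, let $C_Z$ be the part of highest level that contains almost all of $L\cap Z$. Then $C_Z\supseteq C$ by (S1), and each piece of $C_Z$ contains finitely many vertices of $L\cap Z$. So we may assume that $L\cap Z$ lies entirely in the front or entirely in the back of $C_Z$. If $C_Z$ has lower level than $C$, we may also assume that $L\cap Z$ avoids the piece of $C_Z$ containing $C$.

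For $w\in L\cap Z$, let $\lambda(w)$ be the key of the piece of $C_Z$ that contains $w$. In the direction of $Z$, this value is weakly increasing or weakly decreasing. We call $Z$ \emph{rising} or \emph{falling} accordingly.

Call a node $y$ a \emph{gate} if its parent lies in a piece of $C$ that does not contain $y$. For a gate $y$ and $w\in L$ we have
\begin{equation}\label{eq:gate}
w\in T_y\iff\lambda(w)\in I(y).
\end{equation}
Indeed, the piece that defines $\lambda(w)$ is a piece of $C$ or is disjoint from $C$. It cannot contain both $y$ and the parent of $y$, so \Cref{lem:order}(a) applies.

Consider a slide from $w_i$ to $w_{i+1}$. By (L2), in the direction of their zone we first see its ladder vertices of index less than $i$, then $w_{i+1}$, then $w_i$, and then those of index greater than $i+1$. With~\eqref{eq:gate}, this gives two rules for every gate $y$.
\begin{description}
\item[(i)] If $T_y$ contains $w_i$ and an earlier vertex of $L$ in the same zone, then it contains $w_{i+1}$.
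\item[(ii)] If $T_y$ contains $w_{i+1}$ and a later vertex of $L$ in the same zone, then it contains $w_i$.
\end{description}
Edges obey a third rule.
\begin{description}
\item[(iii)] Let $D$ be a piece of $C$. If an edge of $L$ has exactly one endpoint in $T_{r(D)}$, then its other endpoint is a proper ancestor of $r(D)$ in the parent piece of $D$.
\end{description}
This holds because the other endpoint lies in $\partial r(D)\cap T_{r(C)}\subseteq C$, so that (F3) applies.

For $n\leq i$, let $E_{n,i}$ be the lowest piece of $C$ whose root is an ancestor of all of $w_n,\dots,w_i$. If this piece is eventually constant as $i$ grows, call its final value $E_n$.

\proofsubparagraph*{Case 1: for some $n$, the piece $E_{n,i}$ changes infinitely often.}
Remove the vertices before $w_n$, and let $i$ be so large that every zone of $L$ occurs among $w_n,\dots,w_{i-1}$. If $E_{n,i+1}\neq E_{n,i}$, then the step from $w_i$ to $w_{i+1}$ leaves the subtree of the gate $r(E_{n,i})$. By (i), it is an edge. By (iii), $w_{i+1}$ is a proper ancestor of $r(E_{n,i})$ in the parent piece, and that piece is $E_{n,i+1}$. So the successive values of $E_{n,i}$ for large $i$, with the first one omitted, satisfy (S2) and show that $L$ is ascending.

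\proofsubparagraph*{Case 2: all $E_n$ exist, and $E_n$ changes infinitely often.}
If $E_{n+1}\neq E_n$, then the subtree of the gate $r(E_{n+1})$ contains all $w_i$ with $i>n$, but not $w_n$. By (ii), the step from $w_n$ to $w_{n+1}$ is an edge. By (iii), $w_n$ is a proper ancestor of $r(E_{n+1})$ in the parent piece, and that piece is $E_n$. So the successive values of $E_n$, with the first one omitted, satisfy (S2) and show that $L$ is descending.

\proofsubparagraph*{Case 3: $E_n$ equals one piece $E$ for all large $n$.}
We show that this is impossible. By (S1), we may assume that $L\subseteq T_{r(E)}\setminus E$. This set is partitioned into \emph{branches} $T_y$, where $y$ ranges over the gates with parent in $E$. Every edge of $L$ stays within one branch, since $L$ contains no proper ancestor of such a gate.

No branch $T_y$ contains infinitely many vertices of $L$. Otherwise it would contain almost all of them and hence meet $C$. Then $y$ would be the root of a child piece of $E$, contrary to the definition of $E_n$ for large $n$.

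Order the branches by their disjoint time intervals $I(y)$. By~\eqref{eq:gate}, a slide in a rising zone leads to the same or an earlier branch. By (L2), the branches weakly increase along visits to a fixed rising zone whose indices differ by at least two. If all zones of $L$ are rising, these two facts force the branch to be eventually constant, a contradiction. The same holds if all zones are falling. In the remaining case, infinitely many edges of $L$ lead from one fixed rising zone to one fixed falling zone. Along these edges, the branches both weakly increase and weakly decrease. So the edges lie in one branch, again a contradiction.
\end{proof}

We now locate the three places at which the ladder advances. For $\rho\in\{0,1,2\}$, choose a vertex of $L$ in each $D_t$ of residue $\rho$. Infinitely many of the chosen vertices lie in one zone $Z_\rho$, and we call these the \emph{$\rho$-marks} of $L$.

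\begin{lemma}\label{lem:marks}
The zones $Z_0,Z_1,Z_2$ are distinct and appear in this order from left to right. They point right, left, right if $L$ is descending, and left, right, left if $L$ is ascending.
\end{lemma}
\begin{proof}
Let $L$ be descending. As $t$ grows, $\op(r_t)$ increases and $\cl(r_t)$ decreases. So the $0$-marks move right and the $1$-marks move left in the front of $C$, while the $2$-marks move right in the back. The indices of the marks in $L$ tend to infinity, so (L2) gives the stated directions. For an ascending ladder, all movements are reversed.

Since the intervals $I(r_t)$ are nested, all $0$-marks precede all $1$-marks, which precede all $2$-marks. Finally, $Z_1$ differs from $Z_0$ and $Z_2$ in its direction.
\end{proof}

\subsection{Comparing the Two Ladders}

Apply \Cref{lem:shape,lem:marks} to $L$ and $L'$, using primes for the objects that belong to $L'$. The original ladders had the same zone word. So the shortened ladders visit the same zones, each infinitely often. Recall that in every zone, $L$ is behind $L'$.

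The infinitely many vertices of $L'\cap Z_1$ lie between a $0$-mark and a $2$-mark of $L$, and hence in the interval $C$. Symmetrically, infinitely many vertices of $L$ lie in $C'$. By (S1), $C$ and $C'$ are the same part.

For $w\in C$, write $\kappa(w)$ for the key of the piece of $C$ containing $w$. Put $I(r_t)=[o_t,c_t]$ and $I(r'_t)=[o'_t,c'_t]$. By \Cref{lem:order}(a), a vertex $w\in C$ lies in $T_{r_t}$ if and only if $o_t\leq\kappa(w)\leq c_t$, and likewise for $r'_t$. Moreover, (S2) and $L\subseteq T_z$ give $r_t\in T_z$ for all $t$.

\begin{claim}\label{cl:ascending}
Both ladders are ascending.
\end{claim}
\begin{claimproof}
Suppose that $L$ is descending. Then $Z_0$ points right, so a vertex of $L'\cap Z_0$ lies between the $0$-marks and the $1$-marks of $L$. It thus belongs to the front of $C$ and has its key in $[o_0,c_0]$. So it lies in $T_{r_0}\subseteq T_z$, which is impossible. Hence $L$ is ascending, and (S3) gives:
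\begin{equation}\label{eq:inside}
\text{Every $w\in L\cap C$ satisfies $o_t<\kappa(w)<c_t$ for all large $t$.}
\end{equation}

Now $Z_1$ points right, so each $w'\in L'\cap Z_1$ lies to the right of all $1$-marks of $L$ and to the left of all its $2$-marks. By \Cref{lem:order}(c), $\kappa(w')\geq c_t$ for all $t$. By~\eqref{eq:inside}, the keys of these infinitely many vertices of $L'\cap C$ exceed the key of every vertex of $L\cap C$.

Suppose that $L'$ is descending. Then $Z'_1$ points left, so a vertex $w\in L\cap Z'_1$ lies between the $1$-marks and the $2$-marks of $L'$. Hence $w\in C$, and \Cref{lem:order}(c) gives $\kappa(w)\geq c'_t$ for some $t$. By (S3), almost all vertices of $L'\cap C$ have key at most $c'_t\leq\kappa(w)$. This contradicts the previous paragraph.
\end{claimproof}

\begin{claim}\label{cl:ancestor}
For all large $t$, the node $r'_t$ is a proper ancestor of $z$. In particular, $L'$ contains a proper ancestor of $z$.
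\end{claim}
\begin{claimproof}
The zone $Z'_0$ points left, so a vertex $w\in L\cap Z'_0$ lies between the $0$-marks and the $1$-marks of $L'$. Hence $w\in T_{r'_t}$ for all large $t$. As $w\in T_z$, the nodes $z$ and $r'_t$ are comparable. The piece $D'_t$ contains a vertex of $L'$, which is outside $T_z$, so $r'_t\notin T_z$. This proves the first assertion, and the second follows from (S2).
\end{claimproof}

\begin{claim}\label{cl:zone}
The set $\{z\}$ is not a zone.
\end{claim}
\begin{claimproof}
For large $t'$, the node $z$ lies on the tree path from $r'_{t'}$ to $r_0$, so $z\in C$. Let $D$ be its piece in $C$, and let $\rho$ be the residue of $D$. The root $r(D)$ is a proper ancestor of every $r_t$ and a proper descendant of $r'_{t'}$ for all large $t'$. So $\kappa(D)$ lies strictly between the keys of a $\rho$-mark of $L$ and a $\rho$-mark of $L'$. The three pieces involved have the same residue, and therefore $z$ lies between these two marks in the order $\prec$. It remains to show that $Z_\rho=Z'_\rho$.

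Suppose not. By the same nesting of the roots, the $\rho$-marks of $L'$ with large index lie to the left of all $\rho$-marks of $L$ if $\rho\in\{0,2\}$, and to their right if $\rho=1$. By \Cref{lem:marks}, the zone $Z'_\rho$ thus points away from $Z_\rho$. Take $w\in L\cap Z'_\rho$. Since $w$ is behind the vertices of $L'$ in its zone, it separates the $\rho$-marks of $L$ from those of $L'$. It therefore lies in the front or back of $C$ together with these marks. If $\rho=0$, this gives $\kappa(w)\leq o_t$ for all $t$. If $\rho\in\{1,2\}$, it gives $\kappa(w)\geq c_t$ for all $t$. Both contradict~\eqref{eq:inside}.
\end{claimproof}

\Cref{cl:ancestor,cl:zone} are the two statements we set out to show. This completes the proof of \Cref{lem:twin}, and with it the proof of \Cref{thm:main}.

\section{Concluding Remarks}\label{sec:conclusion}

We have shown that finitely many ordered patterns suffice to express bounded treewidth, and that a single small pattern is already hard to avoid on trees. Several questions remain open.

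\begin{enumerate}
\item Which minor-closed classes are characterized by finitely many patterns, and are the planar graphs among them? \Cref{cl:exit} controls which separators a connected set must cross. It does not control how several disjoint paths are permuted as they run side by side, so our proof does not cover all minor-closed classes of bounded treewidth either.
\item How large must the patterns in $\FF_k$ be? An explicit short list would be of interest already for $k=2$.
\item Which mixed patterns make \PA\ \NP-complete on forests? In view of \Cref{thm:trees} and the algorithm of Depian et al.~\cite{DFF26}, it is natural to ask whether every fixed pattern gives a problem on forests that is either polynomial-time solvable or \NP-complete.
\end{enumerate}

\end{document}
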